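\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\title{A direct comparison of cubical and globular directed paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55U35, 68Q85}
\keywords{directed path, precubical set, flow, permutohedron}

\swapnumbers
\newtheorem*{thmN}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\id}{Id}
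\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
Gaucher proved that the spaces of execution paths of the flow realizing a
precubical set are homotopy equivalent to the spaces of nonconstant $d$-paths
between vertices of its geometric realization. The comparison passes through
the natural realization. We give a short self-contained proof of both steps,
for all precubical sets, by constructing homotopy inverses. The first one comes
from integrating natural $d$-paths, which maps them to a permutohedron. The
second one comes from a formula which deforms every $d$-path into one having a
unique lift to the natural realization. We also show that a proper precubical
set need not be spatial.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Presentation}

The executions of a concurrent system modelled by a precubical set $K$ can be
made into a space in two ways. The cubical way uses the $d$-paths of the
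geometric realization $|K|$, that is, the paths which increase in each cube
\cite{book}. The globular way uses the execution paths of a flow $|K|_q$,
obtained by gluing cofibrant replacements of the posets $\{0<1\}^n$
\cite[Definition~7.2]{Gproc}. Gaucher \cite{G} compares them by means of a
third object, the natural realization $|K|_{nat}$. This flow is glued from the
spaces of natural $d$-paths of the cubes, so it involves no choice and it
depends on $K$ in a colimit-preserving way.

The purpose of this paper is to give a simpler proof of this comparison, which
consists of the three statements below
\cite[Theorems~5.8, 7.7, 7.8 and Corollary~7.9]{G}. In all of them, $K$ is an
arbitrary precubical set and $\alpha,\beta$ are vertices of $K$.

\begin{thmN}[Theorem~\ref{thm:q-nat}]
There is a natural map of flows $\mu_K:|K|_q\to|K|_{nat}$ which is bijective on
states and is a homotopy equivalence on every space of execution paths.
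\end{thmN}

\begin{thmN}[Theorem~\ref{thm:nat-geom}]
The canonical map from $\P_{\alpha,\beta}|K|_{nat}$ to the space of nonconstant
tame natural $d$-paths from $\alpha$ to $\beta$ is a homotopy equivalence. It
is a homeomorphism if $K$ is spatial.
\end{thmN}

\begin{thmN}[Corollary~\ref{cor:main}]
The space $\P_{\alpha,\beta}|K|_q$ has the homotopy type of the space of all
nonconstant $d$-paths of $|K|$ from $\alpha$ to $\beta$, and of its subspace of
tame $d$-paths.
\end{thmN}

The proof in \cite{G} uses three simplicial model structures on flows and the
cofibrancy of the path spaces of a cofibrant flow. Its topological part is
imported from Ziemia\'nski \cite[Propositions~9.7, 10.2, 10.3 and
Theorem~7.6]{Z2}, and thus rests on the analysis of tracks, of tame
presentations and of a homotopy colimit over cube chains. Raussen \cite{R2}
gave an easier proof of the equivalence between tame and arbitrary $d$-paths
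for finite precubical sets, using the nerve lemma and its homotopy colimit
version; flows are not considered there. The later papers \cite{Greg,Gadd}
build on \cite{G}. None of these results is used below. They are replaced by
two constructions.

The first construction sends a natural $d$-path $y$ of the $n$-cube to the
vector $\int_0^n(1-y_i(t))\,dt$, $1\leq i\leq n$. This vector lies in a
permutohedron, and composition of paths corresponds to the inclusion of a
facet. A permutohedron is a disk, so an inverse of $\mu$ can be built by
extending maps from spheres to disks.

The second construction deals with the main difficulty: a $d$-path of $|K|$ may
have no lift to $|K|_{nat}$, or several. We call a $d$-path \emph{full} if it
splits at vertices into pieces such that each piece, of length $k$ say, meets
an open $k$-cube. A full $d$-path has exactly one lift. We make any $d$-path
full by pushing its coordinates towards $0$ or $1$, according to their position
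relative to a slowly decreasing threshold. The pigeonhole principle supplies a
suitable steepness for the push, and an average over $n$ steepnesses makes the
choice continuous. This one homotopy handles the non-tame paths and the
multiple lifts together.

Several ingredients are due to others. Length and naturalization come from
Raussen \cite{R1}; see also \cite{Gclock} and \cite[Theorem~3.6]{Gadd}. Cube
chains and a permutohedral model of path spaces come from Ziemia\'nski
\cite{Z1}. The permutohedron as a set of integrals of paths is the monotone
path polytope of the cube, in the sense of Billera and Sturmfels \cite{BS}. The
closest precedent for our deformation is Ziemia\'nski's tamification
\cite[Sections~5 and~6]{Z2}, which introduces progress functions and speeds
them up by a time-dependent map. Coordinatewise deformations are also used in
\cite{R2}, and $d$-paths are related to configurations of points in \cite{PZ}.
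To our knowledge, the new points are the use of integration to invert $\mu$,
the sorting of the progress functions, which removes the need for tracks, and
the deformation into full $d$-paths.

\subsection*{Outline of the paper}

Section~\ref{sec:rea} recalls realization functors and proves two formal facts
about them. Section~\ref{sec:natural} reduces $d$-paths to natural ones.
Section~\ref{sec:perm} defines the natural realization and proves the first
theorem. Section~\ref{sec:lift} shows that full $d$-paths lift uniquely and
continuously. Section~\ref{sec:compare} constructs the deformation and proves
the other two theorems. Appendix~\ref{app} discusses the spatial condition. The
m-cofibrancy of the flow $|K|_{nat}$ \cite[Theorem~5.9]{G} is a separate
result, which is neither used nor reproved here.

\subsection*{Prerequisites and notations}

As in \cite{G}, $\Top$ is either the category of $\Delta$-generated spaces or
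that of $\Delta$-Hausdorff $\Delta$-generated spaces
\cite[Section~2 and Appendix~B]{Gleft}. It is cartesian closed and cocomplete,
and its coequalizer maps are onto. By a quotient in $\Top$ we mean such a
coequalizer. A map defined on an object of $\Top$ is continuous as soon as its
composites with all paths are continuous. Every set of paths carries the
$\Delta$-kelleyfication of the compact-open topology, so a path in it is a
jointly continuous family $(s,t)\mapsto\gamma_s(t)$. A locally path-connected
first countable space is $\Delta$-generated \cite[Proposition~3.11]{CSW}. This
applies to convex subsets of normed spaces. Apart from these facts, the proofs
use only elementary topology.

\subsection*{Warning}

Our $d$-paths are not assumed to be tame. The word \emph{spatial} has the
meaning of \cite[Definition~7.3]{G}, recalled in Definition~\ref{def:spatial}.
It is asserted in \cite[Proposition~7.5]{G} that all proper precubical sets are
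spatial, and the introduction of \cite{G} lists them as a case of the
homeomorphism. This needs an extra hypothesis. Appendix~\ref{app} gives a
counterexample and a corrected statement.

\section{Realization functors from precubical sets to flows}
\label{sec:rea}

\begin{nota}
The category $\square$ has objects $[n]=\{0,1\}^n$, $n\geq0$. Its maps
$\phi:[m]\to[n]$, called \emph{faces}, insert $n-m$ constant coordinates. The
same letter denotes the affine extension $[0,1]^m\to[0,1]^n$. We write
$0_n,1_n$ for the extreme elements of $[n]$. For $\alpha\leq\beta$ in $[n]$,
exactly one face sends $0_m$ to $\alpha$ and $1_m$ to $\beta$.

A \emph{precubical set} $K$ is a presheaf on $\square$, and $c\phi\in K_m$ is
the face of $c\in K_n$ along $\phi$. The representable presheaf is
$\square[n]$, and $\de\square[n]$ consists of its proper faces. A
\emph{cocubical object} is a functor $G$ defined on $\square$. It gives a
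colimit-preserving functor
$\widehat G(K)=\varinjlim_{\square[n]\to K}G([n])$, and every
colimit-preserving functor on precubical sets arises in this way.
\end{nota}

\begin{defn}[\cite{Gflow}]
A \emph{flow} $X$ is given by a set of states $X^0$, spaces of execution paths
$\P_{\alpha,\beta}X\in\Top$ for $\alpha,\beta\in X^0$, and continuous
associative compositions
$*:\P_{\alpha,\beta}X\times\P_{\beta,\gamma}X\to\P_{\alpha,\gamma}X$. A map of
flows is a \emph{trivial fibration} if it is bijective on states and is a
trivial Serre fibration on every $\P_{\alpha,\beta}$. A \emph{q-cofibration} is
a map with the left lifting property with respect to all trivial fibrations.
\end{defn}

These are the trivial fibrations and the cofibrations of the q-model structure
of flows. A poset is regarded as a flow in which $\P_{\alpha,\beta}$ is a point
if $\alpha<\beta$ and is empty otherwise.

\begin{defn}[{\cite[Definition~3.6]{G}}]
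A colimit-preserving functor $F$ from precubical sets to flows is a
\emph{q-realization functor} if
\begin{itemize}
\item every map $F(\de\square[n])\to F(\square[n])$ is a q-cofibration;
\item there is a map of cocubical flows $F(\square[*])\to\{0<1\}^*$ which is
bijective on states and is a weak homotopy equivalence on every
$\P_{\alpha,\beta}$.
\end{itemize}
\end{defn}

The functor of \cite[Definition~7.2]{Gproc} is a q-realization functor by
\cite[Proposition~7.4]{Gproc}. From now on $|-|_q$ denotes any q-realization
functor. We identify the states of $|\square[n]|_q$ with $[n]$, and hence those
of $|K|_q$ with $K_0$. The next proposition is the usual induction on skeleta
(compare \cite[Section~2.3]{Grea}).

\begin{prop}\label{prop:lifting}
Let $G\to G'$ be a map of cocubical flows which is an objectwise trivial
fibration. Every map of cocubical flows $|\square[*]|_q\to G'$ lifts to $G$.
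\end{prop}

\begin{proof}
Suppose that lifts $|\square[m]|_q\to G([m])$ commuting with faces are given
for $m<n$. The flow $|\de\square[n]|_q$ is the colimit of the $|\square[m]|_q$
over the proper faces $[m]\to[n]$. We therefore get a map
$|\de\square[n]|_q\to G([n])$ over $G'([n])$. Extend it over $G'([n])$ along
the q-cofibration $|\de\square[n]|_q\to|\square[n]|_q$.
\end{proof}

\begin{defn}
For a flow $X$, let $X^I$ be the flow with the same states in which
$\P_{\alpha,\beta}X^I$ is the space of maps $[0,1]\to\P_{\alpha,\beta}X$,
composed pointwise. Two maps of cocubical flows $G\to G'$ are \emph{homotopic}
if they are the evaluations at $0$ and $1$ of a map $G\to(G')^I$.
\end{defn}

\begin{prop}\label{prop:homotopy}
Homotopic maps $G\to G'$ induce maps $\widehat G(K)\to\widehat{G'}(K)$ which
agree on states and are homotopic on every space of execution paths.
\end{prop}

\begin{proof}
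The maps $G([n])\to G'([n])^I\to\widehat{G'}(K)^I$, indexed by the cubes of
$K$, form a cocone. The induced map $\widehat G(K)\to\widehat{G'}(K)^I$ is the
required homotopy.
\end{proof}

\section{Natural \texorpdfstring{$d$}{d}-paths}
\label{sec:natural}

The geometric realization $|K|=\varinjlim_{\square[n]\to K}[0,1]^n$ is a
CW-complex. We write $[c;x]$ for the image of $x\in[0,1]^{\dim c}$ in the cube
$c$. Each point is $[c;x]$ for a unique pair with $x\in\,]0,1[^{\dim c}$, and
we then say that it lies in the \emph{open cube} $c$.

\begin{defn}
A \emph{$d$-path} of $[0,1]^n$ is a path with nondecreasing coordinates. A
\emph{$d$-path} of $|K|$ is a path $\gamma:[0,\ell]\to|K|$ which has a
\emph{presentation}: a finite subdivision of $[0,\ell]$ and, on each of its
intervals, an equality $\gamma=[c;z]$ where $z$ is a $d$-path of
$[0,1]^{\dim c}$. It is \emph{tame} if, for some presentation, all subdivision
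points are sent to vertices.
\end{defn}

A presentation is \emph{reduced} if each $z$ sends the interior of its interval
into $]0,1[^{\dim c}$. Reduced presentations exist: subdivide at the times when
a coordinate leaves $0$ or reaches $1$, then pass to a face to delete the
coordinates which are constantly $0$ or $1$.

Let $\kappa:|K|\to\R/\Z$ be the map $[c;x]\mapsto\sum_ix_i$. For a $d$-path
$\gamma$ starting at a vertex, let $\lambda_\gamma:[0,\ell]\to\R$ be the lift
of $\kappa\gamma$ with $\lambda_\gamma(0)=0$. On each interval of a
presentation, $\lambda_\gamma-\sum_iz_i$ is a constant integer. Hence
$\lambda_\gamma$ is nondecreasing, and $z$ is constant on any subinterval on
which $\lambda_\gamma$ is constant.

\begin{defn}[\cite{R1}]
The \emph{length} of $\gamma$ on $[u,u']$ is
$\lambda_\gamma(u')-\lambda_\gamma(u)$. The $d$-path $\gamma$ is
\emph{natural} if $\lambda_\gamma(t)=t$ for all $t$.
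\end{defn}

A nonconstant $d$-path between vertices has an integer length $n\geq1$. By the
above, it factors uniquely as $\gamma=\gamma^\natural\lambda_\gamma$, where
$\gamma^\natural:[0,n]\to|K|$ is a natural $d$-path. The \emph{naturalization}
$\gamma^\natural$ is tame if and only if $\gamma$ is tame.

\begin{nota}
Fix vertices $\alpha,\beta$. Let $\vec N^n(K)$ be the space of natural
$d$-paths $[0,n]\to|K|$ from $\alpha$ to $\beta$. Let
$\vec N(K)=\coprod_{n\geq1}\vec N^n(K)$, and let $\vec T(K)$ be its subspace of
tame paths. Let $N_n$ be the space of natural $d$-paths of $[0,1]^n$ from $0_n$
to $1_n$.
\end{nota}

The elements of $N_n$ are the $d$-paths $y:[0,n]\to[0,1]^n$ with
$\sum_iy_i(t)=t$. Their coordinates are $1$-Lipschitz. So $N_n$ is a nonempty
convex set, compact for the uniform norm by Ascoli's theorem. In particular,
finite products of the $N_n$ in $\Top$ are compact metrizable spaces.

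\begin{prop}\label{prop:nat}
Fix $\ell>0$. On the space of nonconstant $d$-paths $[0,\ell]\to|K|$ from
$\alpha$ to $\beta$, the length is locally constant, and
$\gamma\mapsto\gamma^\natural$ is a homotopy equivalence to $\vec N(K)$. It
restricts to a homotopy equivalence from the tame $d$-paths to $\vec T(K)$.
\end{prop}

\begin{proof}
Let $(\gamma_s)_{s\in[0,1]}$ be a continuous family. By homotopy lifting,
$\lambda_{\gamma_s}(t)$ is continuous in $(s,t)$. The length is thus a constant
$n$. The map $(s,t)\mapsto(s,\lambda_{\gamma_s}(t))$ from $[0,1]\times[0,\ell]$
onto $[0,1]\times[0,n]$ is a quotient map, by compactness. Therefore
$\gamma_s^\natural(u)$ is continuous in $(s,u)$. It follows that
$\gamma\mapsto(\gamma^\natural,\lambda_\gamma)$ is a homeomorphism from the
$d$-paths of length $n$ to the product of $\vec N^n(K)$ with the convex set of
nondecreasing surjections $[0,\ell]\to[0,n]$, the inverse being composition.
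This homeomorphism respects tameness.
\end{proof}

\section{Natural realization and permutohedra}
\label{sec:perm}

\begin{defn}[{\cite[Section~5]{G}}]
The flow $|\square[n]|_{nat}$ has set of states $[n]$. Its execution paths are
the nonconstant natural $d$-paths between vertices of $[0,1]^n$, composed by
Moore concatenation. These flows form a cocubical flow, and the \emph{natural
realization} of $K$ is
$|K|_{nat}=\varinjlim_{\square[n]\to K}|\square[n]|_{nat}$.
\end{defn}

\begin{nota}
A \emph{cut} of $n$ is a nonempty proper subset $A$ of $\{1,\dots,n\}$. Put
$a=|A|$ and let $1_A\in[n]$ be the indicator of $A$. Let $\phi_A^-:[a]\to[n]$
be the face from $0_n$ to $1_A$, and $\phi_A^+:[n-a]\to[n]$ the face from $1_A$
to $1_n$. If $G$ is a cocubical flow with states $[*]$, put
$G_n=\P_{0_n,1_n}G([n])$ and define products
\[
G_a\times G_{n-a}\longrightarrow G_n,\qquad
x\cdot_Ax'=\phi_A^-(x)*\phi_A^+(x').
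\]
They are \emph{associative}: for cuts $A\subsetneq A'$, the two ways of
multiplying three elements along the blocks $A$, $A'\setminus A$,
$\{1,\dots,n\}\setminus A'$ agree. A family of maps $(v_n)_{n\geq1}$ between
two such systems of products is \emph{multiplicative} if
$v_n(x\cdot_Ax')=v_a(x)\cdot_Av_{n-a}(x')$ for all cuts.
\end{nota}

For $G=|\square[*]|_{nat}$ we have $G_n=N_n$, and the image of $\cdot_A$
consists of the paths through $1_A$. The following description is immediate.
\begin{itemize}
\item[(D)] Each execution path of $|\square[n]|_{nat}$ is $\phi y$ for a unique
face $\phi:[m]\to[n]$ and a unique $y\in N_m$. Each composition has the form
$(\phi\phi_A^-y)*(\phi\phi_A^+y')=\phi(y\cdot_Ay')$.
\end{itemize}

A \emph{word} from $\alpha$ to $\beta$ is a sequence of \emph{letters}
$(c_1,y_1)\cdots(c_r,y_r)$, $r\geq1$. Here the $c_i$ are cubes of positive
dimension, placed end to end from $\alpha$ to $\beta$, and
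$y_i\in N_{\dim c_i}$. The space of words is the disjoint sum, over such chains
of cubes, of the products $\prod_iN_{\dim c_i}$. The next proposition is a
version of \cite[Theorem~6.3]{G}.

\begin{prop}\label{prop:words}
The states of $|K|_{nat}$ are the vertices of $K$. The space
$\P_{\alpha,\beta}|K|_{nat}$ is the quotient in $\Top$ of the space of words
from $\alpha$ to $\beta$ by the relation which splits one letter of a word:
\begin{equation}\label{eq:split}
(c,\,y\cdot_Ay')\ \sim\ (c\phi_A^-,y)\,(c\phi_A^+,y').
\end{equation}
\end{prop}

\begin{proof}
By (D), a cocone from $(|\square[n]|_{nat})_{\square[n]\to K}$ to a flow $X$ is
the same as a map $K_0\to X^0$ together with continuous maps $u_c$ from
$N_{\dim c}$ to the appropriate spaces of execution paths of $X$, such that
$u_c(y\cdot_Ay')=u_{c\phi_A^-}(y)*u_{c\phi_A^+}(y')$. Products in $\Top$
commute with colimits, so the quotients in the statement form a flow under
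concatenation of words. Maps from this flow to $X$ are given by the same data.
\end{proof}

We now introduce the permutohedron. For $x\in\R^n$ and
$S\subset\{1,\dots,n\}$, write $x(S)=\sum_{i\in S}x_i$. For $n\geq1$, let
\[
\Pi_n=\bigl\{x\in\R^n\mid x(S)\geq|S|^2/2\text{ for all }S,
\text{ with equality for }S=\{1,\dots,n\}\bigr\}.
\]
This polytope is bounded, and the point $(n/2,\dots,n/2)$ satisfies the
inequality of each cut strictly. So $\Pi_n$ is a disk of dimension $n-1$. Its
boundary is the union, over all cuts, of the sets
$\Pi_n^A=\{x\in\Pi_n\mid x(A)=a^2/2\}$. For $x\in\Pi_a$ and $x'\in\Pi_{n-a}$,
let $x\cdot_Ax'\in\R^n$ have the coordinates $x_i$ in the positions of $A$ and
the coordinates $x'_i+a$ in the other positions, both in their given order.
These products are associative.

\begin{prop}\label{prop:perm}
\begin{enumerate}
\item The product $\cdot_A$ is a homeomorphism
$\Pi_a\times\Pi_{n-a}\to\Pi_n^A$.
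\item If $\Pi_n^A$ meets $\Pi_n^{A'}$, then $A\subset A'$ or $A'\subset A$.
\item The formula $\iota_n(y)_i=\int_0^n(1-y_i(t))\,dt$ defines a
multiplicative family of continuous maps $\iota_n:N_n\to\Pi_n$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $S$ has $s$ elements in $A$ and $s'$ elements outside $A$, then
\[
(x\cdot_Ax')(S)\geq s^2/2+s'^2/2+as'\geq(s+s')^2/2,
\]
with equality for $S=A$ and for $S=\{1,\dots,n\}$. Conversely, let
$z\in\Pi_n^A$. Its restriction to $A$ lies in $\Pi_a$. For $S$ disjoint from
$A$ we have $z(S)-a|S|=z(A\cup S)-a^2/2-a|S|\geq|S|^2/2$, with equality when
$S$ is the complement of $A$. So $z$ is a product, in a unique way.

(2) For a common point $z$, the identity
$z(A)+z(A')=z(A\cup A')+z(A\cap A')$ gives
\[
0\geq|A\cup A'|^2+|A\cap A'|^2-|A|^2-|A'|^2
=2\,|A\setminus A'|\,|A'\setminus A|.
\]

(3) We have $\sum_{i\in S}(1-y_i(t))\geq\max(|S|-t,0)$, with equality for
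$S=\{1,\dots,n\}$. Integrating gives $\iota_n(y)\in\Pi_n$. In a product
$y\cdot_Ay'$, the coordinates in $A$ equal $1$ after time $a$, and the others
equal $0$ before time $a$. This gives multiplicativity.
\end{proof}

\begin{thm}\label{thm:q-nat}
There are natural transformations $\mu:|-|_q\Rightarrow|-|_{nat}$ and
$\nu:|-|_{nat}\Rightarrow|-|_q$ which are the identity on states and induce
mutually inverse homotopy equivalences between $\P_{\alpha,\beta}|K|_q$ and
$\P_{\alpha,\beta}|K|_{nat}$, for all $K$, $\alpha$ and $\beta$.
\end{thm}

\begin{proof}
Put $G=|\square[*]|_q$ and $R=|\square[*]|_{nat}$. By
Proposition~\ref{prop:homotopy}, it suffices to find maps $\mu:G\to R$ and
$\nu:R\to G$, equal to the identity on states, whose two composites are
homotopic to the identities.

The spaces $N_m$ are convex and nonempty, so $R\to\{0<1\}^*$ is an objectwise
trivial fibration. Proposition~\ref{prop:lifting} gives $\mu$.

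To obtain $\nu$, we construct a multiplicative family of continuous maps
$v_n:\Pi_n\to G_n$ by induction on $n$. On $\Pi_n^A$, put
$v_n(x\cdot_Ax')=v_a(x)\cdot_Av_{n-a}(x')$. Suppose that a point lies in
$\Pi_n^A\cap\Pi_n^{A'}$ with $A\neq A'$. By Proposition~\ref{prop:perm}, we may
assume $A\subset A'$, and the point is a threefold product
$x\cdot x'\cdot x''$. By induction and associativity, both formulas send it to
$v(x)\cdot v(x')\cdot v(x'')$. Thus $v_n$ is defined and continuous on the
boundary of the disk $\Pi_n$, which is empty for $n=1$. It extends to $\Pi_n$
because $G_n$ is weakly contractible. The family $(v_n\iota_n)$ is
multiplicative. By (D), the formula $\nu(\phi y)=\phi(v_m\iota_m(y))$ therefore
defines a map of cocubical flows $R\to G$.

The spaces of execution paths of $R$ are convex, and its compositions and faces
are affine maps. Hence $(1-s)\mu\nu+s\id$ is a homotopy from $\mu\nu$ to $\id$.

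Finally, let $G'$ be the cocubical flow with the states of $G$ in which every
space of execution paths $Y$ of $G$ is replaced by $Y\times Y$. Each $Y$ is
empty or weakly contractible, so evaluation at $0$ and $1$ is an objectwise
trivial fibration $G^I\to G'$. By Proposition~\ref{prop:lifting}, the map
$(\nu\mu,\id):G\to G'$ lifts to a homotopy from $\nu\mu$ to $\id$.
\end{proof}

\section{Lifting \texorpdfstring{$d$}{d}-paths to execution paths}
\label{sec:lift}

Sending a word to the Moore composition $[c_1;y_1]*\dots*[c_r;y_r]$ respects
the relation \eqref{eq:split}. This defines the canonical continuous map
\[
p:\P_{\alpha,\beta}|K|_{nat}\longrightarrow\vec N(K),
\]
whose image is $\vec T(K)$. A \emph{lift} of $\gamma$ is an element of
$p^{-1}(\gamma)$.

\begin{defn}[{\cite[Definition~7.3]{G}}]\label{def:spatial}
The precubical set $K$ is \emph{spatial} if
$p:\P_{\alpha,\beta}|K|_{nat}\to\vec T(K)$ is bijective for all $\alpha,\beta$.
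\end{defn}

The first proposition refines the compactness argument of
\cite[Theorem~7.7]{G}.

\begin{prop}\label{prop:cont}
Let $U\subset\vec N(K)$ be the space of paths having exactly one lift. The map
$p^{-1}:U\to\P_{\alpha,\beta}|K|_{nat}$ is continuous.
\end{prop}

\begin{proof}
Let $h:[0,1]\to U$ be a path. The $d$-paths $h(s)$ have a common length $n$. By
compactness, they all lie in $|L|$ for some finite precubical subset
$L\subset K$. There are finitely many maps $B\to L$ with $B\subset\square[d]$
and $1\leq d\leq n$. For each one which extends to a map $\square[d]\to K$,
choose an extension. This gives a finite set $E$ of cubes of $K$.

Let $(c,y)$ be a letter of a word mapped to $h(s)$. Let
$B\subset\square[\dim c]$ be generated by the open faces which $y$ meets. Then
$c$ maps $B$ into $L$, so some $c'\in E$ of the same dimension agrees with $c$
on $B$, and $[c';y]=[c;y]$. Hence $h(s)$ is the image of a word of total
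dimension $n$ with all its cubes in $E$. Such words form a compact space $C$.

Since $|K|$ is Hausdorff, the set $Z$ of pairs $(s,w)\in[0,1]\times C$ such
that $w$ is mapped to $h(s)$ is closed. The projection $Z\to[0,1]$ is onto, so
it is a quotient map by compactness. Its composite with $p^{-1}h$ sends $(s,w)$
to the class of $w$, and is continuous. Therefore $p^{-1}h$ is continuous.
\end{proof}

We next record the progress of a natural $d$-path by $n$ real functions.
Sorting the coordinates makes these functions independent of any presentation.

Let $\widetilde K=\{(\xi,t)\in|K|\times\R\mid\kappa(\xi)=t\bmod\Z\}$. This is a
covering space of $|K|$. It is thus a CW-complex, with closed cells
$x\mapsto([c;x],m+\sum_ix_i)$ for $c$ a cube and $m\in\Z$. On such a cell,
define for $k\in\Z$
\begin{equation}\label{eq:fk}
f_k=\begin{cases}
1&\text{if }k\leq m,\\
\text{the $(k-m)$-th largest coordinate of }x&\text{if }m<k\leq m+\dim c,\\
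0&\text{if }k>m+\dim c.
\end{cases}
\end{equation}
These values do not change if we insert a coordinate $0$ in $x$, or if we
insert a coordinate $1$ and replace $m$ by $m-1$. So the $f_k$ are well-defined
continuous functions on $\widetilde K$. For $\gamma\in\vec N^n(K)$ we write
$f_k(t)$ for $f_k(\gamma(t),t)$. It is continuous in $(\gamma,t)$.

\begin{prop}\label{prop:progress}
Let $\gamma\in\vec N^n(K)$. The functions $f_1\geq\dots\geq f_n$ are
nondecreasing and $1$-Lipschitz, and they go from $0$ to $1$. If
$\gamma(t)=[c;x]$ with $x\in\,]0,1[^{\dim c}$, then the list
$f_1(t),\dots,f_n(t)$ consists of $t-\sum_ix_i$ ones, then all the coordinates
of $x$ in decreasing order, then zeros.
\end{prop}

\begin{proof}
On an interval of a presentation, $m$ is constant and the coordinates are
nondecreasing. So every $f_k$ is nondecreasing. At $t=0$ we have $f_k=1$ for
$k\leq0$ and $f_k=0$ otherwise. At $t=n$ we have $f_k=1$ for $k\leq n$ and
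$f_k=0$ otherwise. Hence $f_k$ is constantly $1$ for $k\leq0$ and constantly
$0$ for $k>n$. For $x$ in the open cube, this forces $0\leq m$ and
$m+\dim c\leq n$, and the last assertion follows. It gives
$f_1(t)+\dots+f_n(t)=t$, whence the Lipschitz bound.
\end{proof}

\begin{defn}
A $d$-path $\gamma:[0,\ell]\to|K|$ is \emph{full} if there are times
$0=u_0<\dots<u_r=\ell$, all sent to vertices, with the following property. On
each $[u_{i-1},u_i]$, the path $\gamma$ has positive length and meets an open
cube whose dimension is equal to this length.
\end{defn}

The naturalization of a full $d$-path is full.

\begin{prop}\label{prop:full}
A full $d$-path $\gamma\in\vec N^n(K)$ has exactly one lift.
\end{prop}

\begin{proof}
Suppose first that $r=1$, so that $\gamma(v)=[c;x]$ for some time $v$, some
$n$-cube $c$ and some $x\in\,]0,1[^n$. We claim that there is a unique $d$-path
$y:[0,n]\to[0,1]^n$ with $\gamma=[c;y]$. Necessarily $y(v)=x$. We extend $y$ to
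the right of $v$; the left side is symmetric, with the roles of $0$ and $1$
exchanged. All of $f_1,\dots,f_n$ are positive at $v$, hence on $[v,n]$.

Take a reduced presentation of $\gamma$ in which $v$ is a subdivision point.
Let $[t_0,t_1]\subset[v,n]$ be one of its intervals, on which $\gamma=[e;z]$,
and assume that $y$ exists and is unique on $[v,t_0]$. Let $m$ be the constant
$t-\sum_iz_i(t)$. Proposition~\ref{prop:progress} at an interior time gives
$m+\dim e=n$. By \eqref{eq:fk}, the smallest coordinate of $z(t_0)$ is then
$f_n(t_0)>0$. No coordinate of $z(t_0)$ equals $1$, because the presentation is
reduced. Thus $z(t)\in\,]0,1[^{\dim e}$ for $t_0\leq t<t_1$.

No coordinate of $y(t_0)\geq x$ vanishes. So $y(t_0)$ is interior to the face
$\phi$ obtained by fixing those of its coordinates which equal $1$. Comparing
the two expressions of $\gamma(t_0)$ in an open cube, we get $c\phi=e$ and
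$y(t_0)=\phi z(t_0)$. Therefore $\phi z$ extends $y$ to $[t_0,t_1]$. Any
extension stays in the face $\phi$ by monotonicity, so it is $\phi z'$ with
$[e;z']=[e;z]$. This forces $z'=z$ on $[t_0,t_1[$, and at $t_1$ by continuity.
The claim follows.

The function $\sum_iy_i(t)-t$ is constant, so $y$ goes from $0_n$ to $1_n$ and
belongs to $N_n$. Thus $(c,y)$ is a lift of $\gamma$. In any word mapped to
$\gamma$ the dimensions add up to $n$, and a letter covering the time $v$ has
dimension at least $n$. That word is therefore a single letter with cube $c$,
and it equals $(c,y)$ by the claim.

For general $r$, concatenating the lifts of the pieces gives a lift. In any
word mapped to $\gamma$, a letter covering the time $u_i$ is at a vertex of its
cube at that time. By \eqref{eq:split}, we may therefore split the word at all
the $u_i$. Uniqueness now follows from the case $r=1$.
\end{proof}

\section{Comparing execution paths and \texorpdfstring{$d$}{d}-paths}
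\label{sec:compare}

Let $\gamma\in\vec N^n(K)$. Consider the threshold $\theta(t)=2/3-t/(3n)$, and
put $g_k=f_k-\theta$ for $1\leq k\leq n$. By Proposition~\ref{prop:progress},
$g_k$ goes from $-2/3$ to $2/3$ and satisfies
\begin{equation}\label{eq:slope}
\frac{t'-t}{3n}\leq g_k(t')-g_k(t)\leq2(t'-t)\qquad\text{for }t\leq t'.
\end{equation}
So $g_k$ has a unique zero $\tau_k$, and $0<\tau_1\leq\dots\leq\tau_n<n$. These
times depend continuously on $\gamma$: by \eqref{eq:slope}, a uniform change of
at most $\eta$ in $f_k$ moves $\tau_k$ by at most $3n\eta$.

For $1\leq j\leq n$, put
\[
\eps_j=(4n)^{-2j},\qquad
J_j=\Bigl[\frac{\eps_j}{2n},\,6n\eps_j\Bigr],\qquad
w_j=\prod_{k=1}^{n-1}\dist(\tau_{k+1}-\tau_k,\,J_j).
\]
The $n$ intervals $J_j$ are pairwise disjoint, and there are only $n-1$
\emph{gaps} $\tau_{k+1}-\tau_k$. Hence some $w_j$ is positive. (For $n=1$ the
empty product is $1$.) Let $\psi(u)=\max(0,\min(1,(1+u)/2))$. For $s\in[0,1]$,
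$t\in[0,n]$ and $x\in[0,1]$, define
\begin{equation}\label{eq:rho}
\rho^s_\gamma(t,x)=(1-s)\,x+\frac{s}{w_1+\dots+w_n}
\sum_{j=1}^nw_j\,\psi\Bigl(\frac{x-\theta(t)}{\eps_j}\Bigr).
\end{equation}
This function is continuous in $(s,\gamma,t,x)$ and nondecreasing in $t$ and in
$x$. It fixes $x=0$ and $x=1$, since $1/3\leq\theta\leq2/3$ and $\eps_j<1/3$.

Apply $\rho^s_\gamma(t,-)$ to every coordinate of every cube. This commutes
with faces, so it defines a self-map of $|K|$ fixing the vertices. Let
$\gamma_s(t)$ be the image of $\gamma(t)$ under this map. Then $\gamma_s$ is a
$d$-path from $\alpha$ to $\beta$, and $\gamma_0=\gamma$. It depends
continuously on $(s,\gamma)$, because products in $\Top$ commute with the
colimit defining $|K|$. In particular it has length $n$. By
Proposition~\ref{prop:nat}, we obtain a homotopy
\[
H_s:\vec N(K)\longrightarrow\vec N(K),\qquad
H_s(\gamma)=(\gamma_s)^\natural,\qquad H_0=\id.
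\]

\begin{prop}\label{prop:deform}
For every $\gamma\in\vec N(K)$, the $d$-path $H_1(\gamma)$ is full.
\end{prop}

\begin{proof}
We show that $\gamma_1$ is full. Let $\eps$ be the largest $\eps_j$ with
$w_j>0$, and put $h_k(t)=\rho^1_\gamma(t,f_k(t))$. By \eqref{eq:rho}, $h_k(t)$
equals $0$ if $g_k(t)\leq-\eps$, equals $1$ if $g_k(t)\geq\eps$, and lies in
$]0,1[$ otherwise. Proposition~\ref{prop:progress} now has two consequences.
First, the dimension of the open cube containing $\gamma_1(t)$ is the number of
$k$ with $|g_k(t)|<\eps$. Second, $h_1+\dots+h_n$ is a continuous lift of
$\kappa\gamma_1$ vanishing at $0$, so it equals $\lambda_{\gamma_1}$.

By the choice of $\eps$, each gap is either larger than $6n\eps$ or smaller
than $\eps/(2n)$. Divide $\{1,\dots,n\}$ into blocks at the large gaps. Let $u$
be the midpoint of a large gap $[\tau_k,\tau_{k+1}]$. By \eqref{eq:slope},
\[
g_l(u)>\eps\ \text{ for }l\leq k,\qquad g_l(u)<-\eps\ \text{ for }l>k.
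\]
So $\gamma_1(u)$ is a vertex and $\lambda_{\gamma_1}(u)=k$. The same holds for
$(u,k)=(0,0)$ and for $(u,k)=(n,n)$.

Let $u<u'$ be two consecutive times among these, enclosing the block
$\{k+1,\dots,k'\}$. The length of $\gamma_1$ on $[u,u']$ is $k'-k$. Put
$v=\tau_{k'}\in[u,u']$. For $l$ in the block, \eqref{eq:slope} gives
\[
|g_l(v)|\leq2(\tau_{k'}-\tau_l)\leq2(n-1)\frac{\eps}{2n}<\eps.
\]
For $l$ outside the block, $|g_l(v)|>\eps$ by monotonicity. Thus $\gamma_1(v)$
lies in an open cube of dimension $k'-k$.
\end{proof}

\begin{thm}\label{thm:nat-geom}
Let $K$ be a precubical set and let $\alpha,\beta$ be vertices. The maps
\[
p:\P_{\alpha,\beta}|K|_{nat}\longrightarrow\vec T(K)
\qquad\text{and}\qquad
p:\P_{\alpha,\beta}|K|_{nat}\longrightarrow\vec N(K)
\]
are homotopy equivalences. If $K$ is spatial, the first one is a homeomorphism.
\end{thm}

\begin{proof}
The homotopy $H$ lifts to $\P_{\alpha,\beta}|K|_{nat}$. Indeed, consider a word
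$(c_1,y_1)\cdots(c_r,y_r)$ with image $\gamma$, whose $i$-th letter covers the
time interval $[t_{i-1},t_i]$. Keep the cubes, and replace each $y_i$ by the
naturalization of the $d$-path
\[
t\longmapsto\rho^s_\gamma\bigl(t_{i-1}+t,\,y_i(t)\bigr),
\]
where $\rho^s_\gamma$ is applied to each coordinate. This $d$-path joins the
two extreme vertices of the cube, so we obtain a word. By
Proposition~\ref{prop:nat} for cubes, the new word depends continuously on $s$
and on the old word. The construction respects \eqref{eq:split}, because
$\rho^s_\gamma$ depends on the word only through $\gamma$ and commutes with
faces, and because naturalization commutes with Moore composition. By
Proposition~\ref{prop:words}, it induces a homotopy $\widetilde H_s$ of
$\P_{\alpha,\beta}|K|_{nat}$ with
\[
\widetilde H_0=\id,\qquad p\widetilde H_s=H_sp.
\]
In particular, $H_s$ preserves the image $\vec T(K)$ of $p$.

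By Propositions~\ref{prop:deform} and~\ref{prop:full}, $H_1$ takes its values
in the space $U$ of paths having exactly one lift. By
Proposition~\ref{prop:cont}, the map
$\sigma=p^{-1}H_1:\vec N(K)\to\P_{\alpha,\beta}|K|_{nat}$ is continuous. We
have $p\sigma=H_1$. Moreover $\sigma p=\widetilde H_1$, since both send an
execution path $w$ to a lift of $H_1p(w)\in U$. Hence $\sigma$ is a homotopy
inverse of the second map, and its restriction to $\vec T(K)$ is a homotopy
inverse of the first.

If $K$ is spatial, then $U=\vec T(K)$, and $p^{-1}$ is continuous by
Proposition~\ref{prop:cont}.
\end{proof}

\begin{cor}\label{cor:main}
Let $K$ be a precubical set and let $\alpha,\beta$ be vertices. The space
$\P_{\alpha,\beta}|K|_q$ is homotopy equivalent to the space of nonconstant
$d$-paths $[0,1]\to|K|$ from $\alpha$ to $\beta$, and to its subspace of tame
$d$-paths.
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:q-nat}, Theorem~\ref{thm:nat-geom} and
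Proposition~\ref{prop:nat}.
\end{proof}

\appendix

\section{Proper and spatial precubical sets}
\label{app}

Nothing above depends on this appendix. A precubical set is \emph{proper}
\cite{Z1} if each cube is determined by its initial and final vertices. It is
\emph{non-self-linked} if the map $x\mapsto[c;x]$ is injective for every cube
$c$.

\begin{prop}
A proper non-self-linked precubical set is spatial.
\end{prop}

\begin{proof}
Take two words with the same image $\gamma$. Using \eqref{eq:split}, split both
of them at every time when $\gamma$ is at a vertex. Corresponding letters then
cover the same time interval and have the same endpoints. Their cubes agree by
properness, and their paths agree by injectivity.
\end{proof}

The second hypothesis cannot be omitted. The reason is that one cube can carry
several presentations of the same path, a phenomenon pointed out in \cite{Z2}.
The precubical set used below is an example of Ziemia\'nski, recalled in
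\cite[Section~2.1]{R2}.

\begin{prop}
There is a finite proper precubical set which is not spatial.
\end{prop}

\begin{proof}
Let $Q$ have the $d$-cubes $e^d_j$ for $0\leq d\leq3$ and $0\leq j\leq3-d$. The
face of $e^d_j$ along a map which inserts one coordinate $\eta\in\{0,1\}$, in
any position, is $e^{d-1}_{j+\eta}$. The cube $e^d_j$ goes from $e^0_j$ to
$e^0_{j+d}$, so $Q$ is proper. Put $c=e^3_0$ and
\[
y(t)=\bigl(t/3,\ \min(2t/3,1),\ \max(2t/3-1,0)\bigr),\qquad0\leq t\leq3.
\]
Let $y'$ be obtained from $y$ by exchanging the last two coordinates. Both
paths belong to $N_3$, and they have the same image in $|Q|$:
\[
[c;y(t)]=[c;y'(t)]=
\begin{cases}
[e^2_0;(t/3,\,2t/3)]&\text{if }t\leq3/2,\\
[e^2_1;(t/3,\,2t/3-1)]&\text{if }t\geq3/2.
\end{cases}
\]
Let $D\subset N_3$ be the closed set of paths which are at a vertex at time $1$
or at time $2$. It contains all products, and it does not contain $y$. On the
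words from $e^0_0$ to $e^0_3$, define a real function by sending a one-letter
word $(c,z)$ to $z_2(3/2)\dist(z,D)$ and every longer word to $0$. This
function is continuous and respects \eqref{eq:split}. It is positive at $(c,y)$
and zero at $(c,y')$. These two words are therefore distinct lifts of the same
$d$-path.
\end{proof}

The precubical set $Q$ has one $3$-cube and no cube of higher dimension, so it
also satisfies the orthogonality condition of \cite[Theorem~A.2]{G}. That
condition is thus not sufficient for $p$ to be injective. The homotopy
equivalences of Theorem~\ref{thm:nat-geom} and Corollary~\ref{cor:main} hold
for $Q$, as they do for every precubical set.

\end{document}
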